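# Exact asymptotics for the optimal probability of beating a benchmark

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a general nonlinear factor model, the best probability of beating a benchmark by a margin $qT$ at time $T$, and the smallest probability of falling short, were known up to factors $e^{o(T)}$. We prove that they are asymptotic to $C\,T^{-p/2}e^{-TJ(q)}$. The exponent $p$ is explicit and in general differs from the Bahadur–Rao value 1. Consequently the stationary risk-sensitive portfolio, which large deviation theory identifies as optimal, misses the optimum by a power of $T$ when the horizon is known. Among portfolios that do not depend on the horizon, we show that it is the unique optimum on average over horizons, under a sharp integrability condition. We also prove Puhalskii's conjecture that the risk-sensitive growth rate is differentiable and strictly convex.

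## 1. Problem and results

### 1.1 The model

We use the model of Puhalskii [Pu] with a deterministic initial state. Let $W$ be a $k$-dimensional Brownian motion on canonical space, with its own filtration. A factor $X\in\mathbb R^d$ and a benchmark $Y$ satisfy
$$dX=\theta(X)dt+\sigma(X)dW,\quad X_0=x,\qquad dY/Y=\alpha(X)dt+\beta(X)\cdot dW .$$
The safe rate is $\mathbf r(X)$. The risky assets have mean returns $\mathbf a(X)$ and volatility matrix $\mathbf b(X)$. We assume throughout that:

- all coefficients are $C^1$ with bounded derivatives, $\beta$ is bounded, and $\sigma\sigma^\top\in C^2$;
- $\sigma\sigma^\top$ and $\mathbf b\mathbf b^\top$ are bounded and uniformly positive definite;
- $\limsup_{|x|\to\infty}\theta(x)\cdot x/|x|^2<0$.

Let $\mathcal T(x)$ and $\mathcal S(x)$ be the ranges of $\mathbf b(x)^\top$ and $\sigma(x)^\top$. Let $\Pi(x)$ be the orthogonal projection onto $\mathcal T(x)$, and put $\mu=\mathbf b^\top(\mathbf b\mathbf b^\top)^{-1}(\mathbf a-\mathbf r\mathbf 1)$.

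A portfolio is any progressive process $\pi$ of wealth proportions with $\int_0^t|\pi|^2ds<\infty$ a.s. We identify it with its exposure $v=\mathbf b^\top\pi\in\mathcal T(X)$. The logarithm of wealth relative to the benchmark is
$$R_t=\int_0^tM(X,v)\,ds+\int_0^t(v-\beta)\cdot dW,\qquad M(x,v)=v\cdot\mu-\tfrac12|v|^2+\mathbf r-\alpha+\tfrac12|\beta|^2 .$$

Let $\mathcal L$ be the generator of $X$. For $\lambda<1$, write "opt" for $\sup$ if $\lambda>0$ and for $\inf$ if $\lambda\le0$. Define
$$H_\lambda[g]=\mathcal Lg+\operatorname*{opt}_{v\in\mathcal T(x)}\Big\{\lambda M(x,v)+\tfrac12|\lambda(v-\beta)+\sigma^\top\nabla g|^2\Big\},\qquad F(\lambda)=\inf_{g\in C^2}\sup_xH_\lambda[g].$$
With $z=\sigma^\top\nabla g-\lambda\beta$, this equals
$$H_\lambda[g]=\mathcal Lg+\lambda M(x,0)+\frac{|\mu+\Pi z|^2}{2(1-\lambda)}+\tfrac12|z-\Pi z|^2-\mu\cdot z-\tfrac12|\mu|^2 .$$
So $H_\lambda[g]$ is jointly convex in $(\lambda,g)$, and $F$ is convex. We use the following known result.

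**Fact** ([KS]; [Pu, Lemmas 3.1–3.2]). *The number $\bar\lambda=\sup\{\lambda<1:F(\lambda)<\infty\}$ is positive, and $F(0)=0$. For each $\lambda<\bar\lambda$, $F(\lambda)$ is finite, and there is $f=f^\lambda\in C^2$ with $H_\lambda[f]\equiv F(\lambda)$ and $|\nabla f|\le C(1+|x|)$.*

The only nondegeneracy this needs is uniform positivity of $\sigma(\mathrm{Id}+\frac{\lambda}{1-\lambda}\Pi)\sigma^\top$, which holds for every $\lambda<1$.

The *stationary risk-sensitive portfolio* is $\hat v(X_t)$, where
$$\hat v=\frac{\mu+\Pi(\sigma^\top\nabla f-\lambda\beta)}{1-\lambda}.$$

### 1.2 Previous results

Stutzer [St] and Pham [Ph] proposed to optimise the exponential decay rate of $\mathbb P(R_T\le qT)$ or $\mathbb P(R_T>qT)$. The optimal rate is the Legendre transform $J(q)$ of $F$. This was proved:

- for outperformance in a one-factor Gaussian model, by Pham [Ph];
- for shortfall in Gaussian models, by Hata, Nagai and Sheu [HNS];
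- for shortfall in nonlinear models, by Nagai [Na] and by Puhalskii and Stutzer [PS];
- for both problems in the present model, by Puhalskii [Pu].

The paper [Pu] assumes a nondegeneracy condition (N), which implies
$$\inf_x\operatorname{dist}\big(\beta(x),\mathcal T(x)+\mathcal S(x)\big)>0.\tag{N$'$}$$
Its upper bounds need further conditions on the unknown function $f$. It conjectures, after its Theorem 2.2, that $F$ is differentiable and strictly convex on $(-\infty,\bar\lambda)$. This was known for $\lambda<0$ [PS] and in Pham's model.

All these results have logarithmic accuracy. I know of sharper ones only in complete markets, where the Neyman–Pearson lemma solves the problem [Br, FL].

### 1.3 New results

Fix $\lambda<\bar\lambda$ and put
$$N=\hat v-\beta,\qquad\gamma=\lambda N+\sigma^\top\nabla f,\qquad\hat{\mathcal L}=\mathcal L+(\sigma\gamma)\cdot\nabla .$$
Section 2 shows that $\hat{\mathcal L}$ has an invariant probability $\nu$, and that the following are well defined, with $\chi$ of polynomial growth:
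$$q=\nu\big(M(\cdot,\hat v)+N\cdot\gamma\big),\quad m=M(\cdot,\hat v)+N\cdot\gamma-q,\quad\hat{\mathcal L}\chi=-m,\quad\tilde N=N+\sigma^\top\nabla\chi .$$
Set $Q_\lambda(z)=|z|^2+\frac\lambda{1-\lambda}|\Pi z|^2$ and
$$\varsigma^2=\nu(|\tilde N|^2),\qquad\kappa=\nu\big(Q_\lambda(\tilde N)\big),\qquad J=\lambda q-F(\lambda).$$

The main theorem needs only the following nondegeneracy:
$$N(x)\notin\mathcal S(x)\quad\text{for at least one }x.\tag{ND}$$
It follows from (N′). It also holds for a riskless benchmark if $\mathcal T(x)\cap\mathcal S(x)=\{0\}$ for all $x$ and $\hat v\not\equiv0$. Under (ND), $\varsigma^2$ and $\kappa$ are positive. Put $\varrho^2=\nu(|\Pi\tilde N|^2)/\varsigma^2$, the hedgeable fraction of the long-run variance, and
$$\boxed{\,p=\frac{\varsigma^2}{\kappa}=\frac{1-\lambda}{1-\lambda+\lambda\varrho^2}\,}$$
Finally, define
$$V(T,x,y)=\sup_v\mathbb P_x(R_T>y)\ \text{ if }\lambda>0,\qquad V(T,x,y)=\inf_v\mathbb P_x(R_T\le y)\ \text{ if }\lambda<0 .$$

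**Theorem A (known horizon).** *Let $0\ne\lambda<\bar\lambda$ and assume (ND). There is $C_*\in(0,\infty)$ such that, as $T\to\infty$,*
$$V(T,x,qT+y)\sim C_*\,T^{-p/2}\exp\Big(-TJ+f(x)-\lambda y-\frac{y^2}{2\kappa T}\Big),$$
*uniformly for $x$ and $y/\sqrt T$ in bounded sets.*

Next consider a single portfolio $v$ on $[0,\infty)$. Let $P_T(v)$ be $\mathbb P_x(R_T>qT)$ if $\lambda>0$ and $\mathbb P_x(R_T\le qT)$ if $\lambda<0$. Put
$$r_T(v)=|\lambda|\varsigma\sqrt{2\pi T}\,e^{TJ-f(x)}P_T(v),\qquad\bar r_T(v)=\frac1T\int_T^{2T}r_t(v)\,dt,\qquad I=\nu(e^{-f}).$$

**Theorem B (unknown horizon).** *Let $0\ne\lambda<\bar\lambda$ and assume (N′). Then $r_T(\hat v)\to I\in(0,\infty]$. For every portfolio $v$:*

1. *If $\lambda>0$, then $I<\infty$ and $\limsup_T\bar r_T(v)\le I$.*
2. *If $\lambda<0$, then $\liminf_T\bar r_T(v)\ge I$.*

*If $I<\infty$, the inequality is strict unless $v_t=\hat v(X_t)$ for $dt\otimes\mathbb P$-almost every point.*

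**Proposition C.** *$F$ is twice differentiable on $(-\infty,\bar\lambda)$, with $F'(\lambda)=q$ and $F''(\lambda)=\kappa$. Under (N′), $F''>0$, so Puhalskii's conjecture holds.*

**Corollary D.** *Under (N′) there is one portfolio, depending on neither $T$ nor $q$, for which $T^{-1}\log P_T\to-J$ simultaneously for all $0\ne\lambda<\bar\lambda$.*

Thus the exponential rate does not single out a portfolio, while the finer criterion of Theorem B does. If $\varrho>0$ and $I<\infty$, knowing the horizon improves on $\hat v$ by a factor of order $T^{|p-1|/2}$.

**Scope.** Under (N), $F'(-\infty)=-\infty$ [Pu, Lemma 3.5]. The theorems then cover every $q<F'(\bar\lambda-)$ except $q=F'(0)$, where $J=0$. We make no sharp claim for $q\ge F'(\bar\lambda-)$. The constant $C_*$ is not explicit.

**Example.** If the market and benchmark coefficients are constant, then
$$\varrho^2=\frac{|\mu-\Pi\beta|^2}{|\mu-\Pi\beta|^2+(1-\lambda)^2|\beta-\Pi\beta|^2}.$$
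So every $p$ between $1$ and $1-\lambda$ occurs. For $\beta=0$ and $\alpha=\mathbf r$ we get $p=1-\lambda$. This agrees with the expansion of the known outperformance probability $\Phi(\Phi^{-1}(e^{-qT})+|\mu|\sqrt T)$ [Br], where $\Phi$ is the normal distribution function.

**Method.** We change measure as in [GR, Pu] and average out the factor by perturbed test functions [Ev]. The power $1/p$ of the normalised value then nearly solves a heat equation, with errors integrable in time. The formula for $p$ has the form of Zariphopoulou's distortion power [Za], which linearises one-factor utility problems with constant correlation. Anomalous powers also occur in a different problem, local probabilities of controlled martingales [AZ].

## 2. The tilted factor process

Below, $C,c,K$ are positive constants that may change from line to line. The symbol $\mathsf P$ denotes a bound of the form $C(1+|x|)^j$. Write $Q=Q_\lambda$, and note that $Q(z)\ge c_1|z|^2$ with $c_1=\min(1,\frac1{1-\lambda})$. Since $H_\lambda$ is quadratic in the gradient,
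$$\mathcal H[\phi]:=H_\lambda[f+\phi]-F(\lambda)=\hat{\mathcal L}\phi+\tfrac12Q(\sigma^\top\nabla\phi).$$
The drift of $\hat{\mathcal L}$ is locally Lipschitz with linear growth. Interior estimates on balls of radius $1/(1+|x|)$ therefore give
$$|\nabla\phi(x)|\le C(1+|x|)\sup_{B(x,1)}\big(|\phi|+|\hat{\mathcal L}\phi|\big).\tag{1}$$
Let $\hat{\mathbb E}_x$ refer to the $\hat{\mathcal L}$-diffusion.

**Lemma 1.** *There are $c_0>0$ and $U\in C^2$ with $U\ge1$, $U\asymp1+|x|^2$, $|\nabla U|^2\le CU$ and*
$$\mathcal H[aU]\le a(K-c_0U)\qquad(0\le a\le1+c_0).\tag{2}$$
*The function $f+U$ is bounded below. If $\lambda>0$, so is $f+aU$ for every $a>0$.*

*Proof.* We first find $g$ with $|\nabla g|\le C(1+|x|)$ and $H_\lambda[g]\le K-c|x|^2$. For $\lambda\le0$, take $g=\eta|x|^2$ with $\eta$ small and test with $v=0$. For $\lambda>0$, choose $\lambda'\in(\lambda,\bar\lambda)$, put $s=\lambda/\lambda'$, and take $g=sf^{\lambda'}+(1-s)\eta|x|^2$. By joint convexity,
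$$H_\lambda[g]\le sF(\lambda')+(1-s)H_0[\eta|x|^2]\le K-c|x|^2 .$$
Following [KS], put $U_0=g-f$, so that $\mathcal H[U_0]\le K-c|x|^2$.

Suppose $\hat{\mathcal L}$ were transient. Then each $0\le\varphi\in C_c^\infty$ has a bounded Green potential $\phi\in C^2$ with $\hat{\mathcal L}\phi=-\varphi$ [Pi]. Choose $\varphi$ so that $\hat{\mathcal L}(U_0+\phi)\le-c(1+|x|^2)$. By (1),
$$\mathcal H[\eta(U_0+\phi)]\le-(c\eta-C\eta^2)(1+|x|^2).$$
For small $\eta$ this contradicts the definition of $F(\lambda)$. So $\hat{\mathcal L}$ is recurrent.

Now let $\mathcal A$ be either of the recurrent generators $\mathcal L,\hat{\mathcal L}$. If $\mathcal A\phi+c|\sigma^\top\nabla\phi|^2\le0$ outside a ball, then $\phi$ is bounded below, because $e^{2c\phi(X)}$ is a positive supermartingale until $X$ hits the ball.

This observation applies to $U_0$. Put $U=U_0+C\ge1$. Dynkin's formula and the linear growth of the drift give
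$$U(x)\ge c\int_0^1\hat{\mathbb E}_x|X_s|^2ds-K\ge c'|x|^2-C .$$
Hence $U\asymp1+|x|^2$. Inequality (2) follows, for small $c_0$, from $\mathcal H[aU]=a\mathcal H[U]+\frac12a(a-1)Q(\sigma^\top\nabla U)$.

For $\lambda\le0$, $f+U=g+C$ is bounded below. For $\lambda>0$, testing with $v=0$ gives
$$H_\lambda[\phi]\ge\mathcal L\phi+\tfrac14|\sigma^\top\nabla\phi|^2-C(1+|x|).$$
By (2), the observation then applies to $\phi=f+aU$ for $0<a\le1$. ∎

Lemma 1 gives $\hat{\mathcal L}U^j\le C-cU^j$ for each $j\ge1$, and $\hat{\mathcal L}e^{c_1U}\le C-e^{c_1U}$. The diffusion is nondegenerate. By the Foster–Lyapunov theorem [MT, Theorem 6.1], it has an invariant probability $\nu$, of full support, and
$$|\hat{\mathbb E}_xg(X_t)-\nu(g)|\le Ce^{-ct}U(x)^j\quad\text{whenever }|g|\le U^j.\tag{3}$$
Dynkin's formula also gives
$$\hat{\mathbb E}_xe^{c_1U(X_t)}\le C+e^{-t}e^{c_1U(x)}.\tag{4}$$

Let $g$ be locally Lipschitz with polynomial growth. Then $\phi=\int_0^\infty(\hat{\mathbb E}_xg(X_t)-\nu(g))dt$ is a $C^2$ solution of $\hat{\mathcal L}\phi=\nu(g)-g$. By (3) and (1), $|\phi|+|\nabla\phi|\le\mathsf P$. This constructs $\chi$. Itô's formula for $\phi$ gives
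$$\hat{\mathbb E}_x\Big(\int_0^t\big(g(X_s)-\nu(g)\big)ds\Big)^2\le t\,\mathsf P(x)\qquad(t\ge1).\tag{5}$$

**Two fixed parameters.** Only finitely many bounds $\mathsf P$ occur below, and their degrees depend only on the model and $\lambda$. Fix $\delta\in(0,1/50]$ so that all these degrees are at most $1/(4\delta)$. Fix an integer $l\ge1/\delta$ with $(l+1)/l^2\le c_0$. Twice below we require $l$ to exceed a further constant depending only on the model and $\lambda$.

## 3. The tilted control problem

Let $\hat R$ be the process $R$ for the portfolio $\hat v$. Itô's formula and the equation for $f$ show that
$$\frac{d\hat{\mathbb P}}{d\mathbb P}\Big|_{\mathcal F_s}:=\exp\big(\lambda\hat R_s+f(X_s)-f(x)-sF(\lambda)\big)$$
is the stochastic exponential of $\int\gamma\cdot dW$. It is a martingale because the tilted diffusion does not explode. Under $\hat{\mathbb P}$, the process $\hat W=W-\int\gamma\,ds$ is a Brownian motion and $X$ has generator $\hat{\mathcal L}$.

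For a portfolio $v=\hat v+h$, put $S_s=\hat R_s-qs$ and $\mathcal E_s=e^{R_s-\hat R_s}$. The identity $\hat v=\mu+\Pi\gamma$ yields
$$dS=m\,ds+N\cdot d\hat W,\qquad d\mathcal E=\mathcal E\,h\cdot d\hat W .$$
In particular, $\mathcal E$ is a positive $\hat{\mathbb P}$-supermartingale with $\mathcal E_0=1$.

Let $\lambda\neq0$ and define
$$w(t,x,\xi)=e^{tJ-\lambda\xi-f(x)}V(t,x,qt-\xi).$$
Then $w(0,x,\xi)$ equals $e^{-f(x)-\lambda\xi}$ times $1_{\{\xi>0\}}$ if $\lambda>0$, and times $1_{\{\xi\le0\}}$ if $\lambda<0$.

The outperformance value is lower semicontinuous, being a supremum of such functions, and the shortfall value is one minus it. The dynamic programming principle [BT, ET] states that $V(t,x,y)=\operatorname{opt}_v\mathbb E_xV(t-\tau,X_\tau,y-R_\tau)$. Here the stopping time $\tau\le t$ may depend on $v$. After the change of measure it becomes
$$w(t,x,\xi)=\operatorname*{opt}_h\hat{\mathbb E}_x\big[\mathcal E_\tau^\lambda\,w(t-\tau,X_\tau,\xi_\tau)\big],\qquad\xi_s=\xi+S_s+\log\mathcal E_s.\tag{6}$$

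For $\Psi(t,x,\xi)$ of class $C^{1,2}$, with $\nabla$ the gradient in $x$, put
$$\mathsf e=\Psi_\xi N+\sigma^\top\nabla\Psi,\qquad\mathsf A=(\lambda+\Psi_\xi)(\lambda+\Psi_\xi-1)+\Psi_{\xi\xi},$$
$$\mathsf B=(\lambda+\Psi_\xi)\mathsf e+\Psi_{\xi\xi}N+\sigma^\top\nabla\Psi_\xi,$$
$$\mathcal G_0\Psi=\hat{\mathcal L}\Psi+m\Psi_\xi+\tfrac12|N|^2\Psi_{\xi\xi}+N\cdot\sigma^\top\nabla\Psi_\xi+\tfrac12|\mathsf e|^2 .$$
By Itô's formula, $Z_s=\mathcal E_s^\lambda e^{\Psi(t-s,X_s,\xi_s)}$ has drift
$$Z_s\big(-\Psi_t+\mathcal G_0\Psi+h\cdot\mathsf B+\tfrac12\mathsf A|h|^2\big).$$

Call $\Psi$ *regular* if two conditions hold:

- $\mathsf A/(\lambda(\lambda-1))\ge\frac12$;
- the feedback $h^\Psi=-\Pi\mathsf B/\mathsf A$ is continuous, locally Lipschitz in $\xi$, and bounded by $C(1+|x|)$.

Then $h^\Psi$ defines a portfolio and attains the "opt" of the drift. The optimal drift is $-Z_s\mathcal R\Psi$, where
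$$\mathcal R\Psi=\Psi_t-\mathcal G_0\Psi+\frac{|\Pi\mathsf B|^2}{2\mathsf A}.$$

From now on, write
$$\zeta=\xi/\sqrt t,\qquad D_n=\{(t,x,\xi):t\ge n,\ |x|\le t^{2\delta},\ |\zeta|\le t^\delta\}.$$

**Lemma 2 (comparison).**

1. *Suppose $\Psi$ is regular and $\mathcal R\Psi\ge0$ on $\{t\ge n\}$, and $w\le e^\Psi$ at $t=n$. Then $w\le e^\Psi$ for $t\ge n$. The same holds with $w(t-n,\cdot,\cdot)$ in place of $w$.*
2. *Suppose $\Psi$ is regular and $\mathcal R\Psi\le0$ on $D_n$, and $w\ge e^\Psi$ on $\partial D_n$. Then $w\ge e^\Psi$ on $D_n$.*

*Proof.* In part 1, $Z$ is a positive local supermartingale for every $h$ if $\lambda>0$, and for $h^\Psi$ if $\lambda<0$. Apply (6) with $\tau=t-n$.

In part 2, let $\tau$ be the first time $(t-s,X_s,\xi_s)$ hits $\partial D_n$. Up to $\tau$, $Z$ is a local submartingale for $h^\Psi$ if $\lambda>0$, and for every $h$ if $\lambda<0$. On $[0,\tau]$, both $X$ and $\xi_s$ are bounded. So $Z\le C\exp(|\lambda|\sup_{s\le\tau}|S_s|)$, which is integrable. Apply (6) again. ∎

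## 4. Averaging out the factor

The identity $\nu(\hat{\mathcal L}\chi^2)=0$ gives $\nu(m\chi)=\frac12\nu(|\sigma^\top\nabla\chi|^2)$. We can therefore solve
$$\hat{\mathcal L}\chi_1=\tfrac12\varsigma^2-\big(m\chi+\tfrac12|N|^2+N\cdot\sigma^\top\nabla\chi\big),\qquad\hat{\mathcal L}\chi_2=\tfrac12\big(\kappa-Q(\tilde N)\big),$$
with $|\chi_i|+|\nabla\chi_i|\le\mathsf P$. For smooth $\psi(t,\xi)$, define
$$\Xi=\chi\psi_\xi+\chi_1\psi_{\xi\xi}+\chi_2\psi_\xi^2,\qquad\mathcal D\psi=\psi_t-\tfrac12\varsigma^2\psi_{\xi\xi}-\tfrac12\kappa\psi_\xi^2 .$$

Let $\varepsilon=\varepsilon(t)>0$ and $a=a(t)\in[0,1]$ satisfy $|\varepsilon'|\le\varepsilon^3$ and $a'=-c_0a/2$. Let $\omega=\omega_0(\varepsilon^{2\delta}x)$, where $\omega_0$ is a smooth cutoff equal to 1 on $B(0,1)$ and supported in $B(0,2)$. Put
$$\vartheta_0=\frac{\varepsilon^3U^l}{1+l^2\varepsilon^3U^l},\qquad\vartheta=a+\vartheta_0,\qquad\Theta_0=\vartheta_0U,\qquad\Theta=\vartheta U,$$
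$$\Psi^\pm=\psi+\omega\Xi\pm\Theta .$$

**Lemma 3.** *There are $\varepsilon_0,C>0$ with the following property. Suppose that, on some set of points $(t,\xi)$, we have $\varepsilon\le\varepsilon_0$ and*
$$|\partial_t^i\partial_\xi^j\psi|\le\varepsilon^{2i+j}\qquad(1\le2i+j\le4).\tag{7}$$
*Then, at these points and for all $x$, $\Psi^\pm$ is regular, $|\omega\Xi|\le C\varepsilon^{1/2}$, and*
$$\pm\big(\mathcal R\Psi^\pm-\mathcal D\psi\big)\ge-C(\varepsilon^{5/2}+a).\tag{8}$$

*Proof.* Regard $\Theta$ as a function of $(t,U)$. For small $\varepsilon$, differentiation gives
$$\vartheta\le\Theta_U\le a+(l+1)\vartheta_0\le1+c_0,\qquad U|\Theta_{UU}|\le C\vartheta,\qquad|\Theta_t|\le\tfrac12c_0\Theta .$$
Hence (2) implies
$$\pm\mathcal H[\pm\Theta]\le\mathcal H[\Theta]\le\vartheta(C-c_0U).\tag{9}$$

On the support of $\omega$ we have $\mathsf P\le C\varepsilon^{-1/2}$. By (7),
$$\Xi=O(\varepsilon\mathsf P),\qquad\Xi_\xi=\chi\psi_{\xi\xi}+O(\varepsilon^3\mathsf P),\qquad|\Xi_{\xi\xi}|+|\Xi_t|=O(\varepsilon^3\mathsf P).$$
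So $\Psi=\Psi^\pm$ satisfies $\Psi_\xi=O(\varepsilon)$, $\Psi_{\xi\xi}=O(\varepsilon^2)$, $\nabla\Psi_\xi=O(\varepsilon^{3/2})$ and $|\nabla\Psi|\le C(1+|x|)$. This proves regularity and the bound on $\omega\Xi$.

We claim that
$$\mathcal R\Psi^\pm=\mathcal D\psi\pm\Theta_t-\mathcal H[\pm\Theta]+O(\varepsilon^{5/2}+\varepsilon^{1/2}\Theta).\tag{10}$$
Put $z=\pm\sigma^\top\nabla\Theta$, so that $|z|\le C\vartheta U^{1/2}$.

*Case $|x|<\varepsilon^{-2\delta}$.* Here $\omega=1$, and
$$\mathsf e=\psi_\xi\tilde N+z+O(\varepsilon^2\mathsf P),\quad\mathsf B=\lambda\mathsf e+O(\varepsilon|\mathsf e|+\varepsilon^2\mathsf P),\quad\mathsf A=\lambda(\lambda-1)+O(\varepsilon).$$
Therefore
$$\tfrac12|\mathsf e|^2-\frac{|\Pi\mathsf B|^2}{2\mathsf A}=\tfrac12\psi_\xi^2Q(\tilde N)+\tfrac12Q(z)+O(\varepsilon^3\mathsf P+\varepsilon\vartheta\mathsf P).$$
Up to $O(\varepsilon^3\mathsf P)$, the other terms of $\mathcal G_0\Psi$ sum to
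$$\pm\hat{\mathcal L}\Theta+\psi_\xi(\hat{\mathcal L}\chi+m)+\psi_{\xi\xi}\big(\hat{\mathcal L}\chi_1+m\chi+\tfrac12|N|^2+N\cdot\sigma^\top\nabla\chi\big)+\psi_\xi^2\hat{\mathcal L}\chi_2 .$$
The three Poisson equations now give (10).

*Case $|x|\ge\varepsilon^{-2\delta}$.* Since $l\ge1/\delta$, we have $\varepsilon^3U^l\ge1$ and hence $\Theta\ge cU$. Applying $\partial_t$, $\nabla$ or $\hat{\mathcal L}$ to $\omega\Xi$ gives $O(\varepsilon^{1/2})$. Also $|m|+|N|^2\le CU$, so $\mathsf e=z+O(\varepsilon^{1/2}U^{1/2})$. Finally $\psi_t=\mathcal D\psi+O(\varepsilon^2)$. Thus (10) holds with error $O(\varepsilon^{1/2}U)=O(\varepsilon^{1/2}\Theta)$.

By (9) and (10), the left side of (8) is at least $\vartheta(c_0U/4-C)-C\varepsilon^{5/2}$. The first term is negative only where $U$ is bounded, and there $\vartheta\le a+C\varepsilon^3$. ∎

**Proof of Proposition C.** Take $\psi=\eta\xi$, $\varepsilon=|\eta|$ and $a=0$. Then $\Psi^\pm=\eta\xi+\phi^\pm(x)$. Substituting $v=\hat v+h$ in the definition of $H_{\lambda+\eta}$ shows that
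$$-\mathcal R\Psi^\pm=\hat{\mathcal L}\phi^\pm+m\eta+\tfrac12Q_{\lambda+\eta}(\mathsf e)=H_{\lambda+\eta}[f+\phi^\pm]-F(\lambda)-q\eta .$$
Since $Q_{\lambda+\eta}(\mathsf e)=Q(\mathsf e)+O(|\eta||\mathsf e|^2)$, the proof of (8) for this $\psi$ also works at $\lambda=0$. So for every $\lambda<\bar\lambda$,
$$\pm\big(H_{\lambda+\eta}[f+\phi^\pm]-F(\lambda)-q\eta-\tfrac12\kappa\eta^2\big)\le C|\eta|^{5/2}.$$
The upper sign bounds $F(\lambda+\eta)$ from above, by the definition of $F$.

For the lower bound, let $\tilde{\mathcal L}$ be the linearisation of $H_{\lambda+\eta}$ at $f+\phi^-$. Its drift differs from that of $\hat{\mathcal L}$ by at most $C(|\eta|^{1/2}+1/l)U^{1/2}$, with $C$ independent of $l$. So $\tilde{\mathcal L}U^2\le C$ for $l$ large and $\eta$ small.

For $s>0$, the function $f^{\lambda+\eta}-f-\phi^-+sU^2$ attains its minimum. At that point, convexity of $H_{\lambda+\eta}$ gives
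$$0\le\tilde{\mathcal L}(f^{\lambda+\eta}-f-\phi^-)+Cs\le F(\lambda+\eta)-H_{\lambda+\eta}[f+\phi^-]+Cs .$$
Letting $s\downarrow0$, we obtain
$$F(\lambda+\eta)=F(\lambda)+q\eta+\tfrac12\kappa\eta^2+O(|\eta|^{5/2}).$$
Thus $F$ is differentiable at every $\lambda<\bar\lambda$, with $F'(\lambda)=q$. By convexity, $F'(\lambda+\eta)$ lies between the slopes of the chords joining $\lambda+\eta$ to $\lambda+(1\pm s)\eta$. Letting $\eta\to0$ and then $s\to0$ gives $F''(\lambda)=\kappa$. ∎

## 5. A local limit theorem

From now on $\lambda\ne0$ and (ND) holds. Let $\Gamma(t,\cdot)$ be the density of $\mathcal N(0,\varsigma^2t)$.

**Lemma 4.** *Parts 1 and 2 hold as $t\to\infty$, uniformly for $|x|\le t^{2\delta}$.*

1. *The total variation distance between the $\hat{\mathbb P}_x$-law of $(X_t,S_t)$ and $\nu\otimes\mathcal N(0,\varsigma^2t)$ tends to 0.*
2. *There are $K,C_1$ such that $\hat{\mathbb P}_x(|X_t|\le K,\ y<S_t<y+1)\ge e^{-C_1t^{2\delta}}$ whenever $|y|\le2t^{1/2+\delta}$.*
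3. *Assume (N′). For fixed $x$, Borel $g\ge0$ and a probability density $\varphi$ on $\mathbb R$,*
$$\varsigma\sqrt{2\pi t}\;\hat{\mathbb E}_x[g(X_t)\varphi(S_t)]\to\nu(g)\in[0,\infty].$$

*Proof.* Let $\Pi_1,\Pi_2$ project onto $\mathcal S(x)$ and its orthogonal complement. By uniqueness in law, we may drive $X$ by a Brownian motion $B$ and take $d\hat W=\Pi_1dB+\Pi_2dB'$, with $B'$ independent of $B$. Then $S=S^1+S^2$, where
$$S^1_t=\chi(x)-\chi(X_t)+\int_0^t\Pi_1\tilde N\cdot dB,\qquad S^2_t=\int_0^t\Pi_2N\cdot dB' .$$
Given $B$, the process $S^2$ is centred Gaussian with independent increments and variance $\Sigma_t=\int_0^t|\Pi_2N|^2ds$.

Put $\varsigma_i^2=\nu(|\Pi_i\tilde N|^2)$. Then $\varsigma^2=\varsigma_1^2+\varsigma_2^2$, and $\varsigma_2>0$ by (ND). Let $t'=t-\sqrt t$. Since $\mathsf P(x)\le C\sqrt t$, estimates (3) and (5) and the martingale central limit theorem give, uniformly in $x$,
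$$\Sigma_t/t\to\varsigma_2^2,\qquad(S_t^1-S_{t'}^1)/\sqrt t\to0\quad\text{in probability},\qquad S^1_{t'}/\sqrt t\Rightarrow\mathcal N(0,\varsigma_1^2).$$

In particular, with probability at least $1/2$ we have $|X_t|\le K$, $|S^1_t|\le K\sqrt t$ and $\Sigma_t/t\in[\varsigma_2^2/2,2\varsigma_2^2]$. The conditional Gaussian density then gives part 2.

Let $\rho_t$ be the conditional density of $S_t/\sqrt t$ given $B$, defined where $\Sigma_t>0$. Let $\tilde\rho_t$ be the density of $\mathcal N(S^1_{t'}/\sqrt t,\varsigma_2^2)$. Three facts hold:

- $\rho_t-\tilde\rho_t\to0$ in probability, in both the $L^1$ and uniform norms.
- $\hat{\mathbb E}\tilde\rho_t\to\Gamma(1,\cdot)$ in both norms.
- Given $B$ up to time $t'$, the law of $X_t$ is within $Ce^{-c\sqrt t}U(X_{t'})$ of $\nu$ in total variation.

Together they prove part 1.

Under (N′), $\Sigma_t\ge ct$, so $\rho_t\le C$. The same three facts prove part 3 for bounded $g$, because
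$$\sqrt t\,\hat{\mathbb E}[g(X_t)\varphi(S_t)]=\int\varphi(y)\,\hat{\mathbb E}[g(X_t)\rho_t(y/\sqrt t)]\,dy .$$
For $g\ge0$ and $t\ge1$, the parabolic Harnack inequality and invariance of $\nu$ give
$$\hat{\mathbb E}_xg(X_t)\le C_x\inf_{x'\in B(x,1)}\hat{\mathbb E}_{x'}g(X_{t+1})\le C'_x\,\nu(g).$$
Truncation now proves part 3 when $\nu(g)<\infty$. Monotonicity proves it when $\nu(g)=\infty$. ∎

**Lemma 5.** *For large $n$, $w\ge e^{-Ct^{2\delta}}$ on $D_n$.*

*Proof.* Use (6) with $\tau=t$, and Lemma 4(2). If $\lambda>0$, take $h=0$ and restrict to $\{|X_t|\le K,\ 0<\xi+S_t<1\}$.

If $\lambda<0$, put $b=2C_1t^{2\delta}$. For any $h$, restrict to
$$\{|X_t|\le K,\ -b-1<\xi+S_t<-b,\ \mathcal E_t\le e^b\}.$$
By Markov's inequality this event has probability at least $e^{-b/2}-e^{-b}$. On it the integrand in (6) is at least $ce^{-|\lambda|(b+1)}$. ∎

## 6. Barriers and the exponent

Since $p\kappa=\varsigma^2$, every positive smooth $u$ satisfies
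$$\mathcal D(p\log u)=p\,\frac{u_t-\frac12\varsigma^2u_{\xi\xi}}u.\tag{11}$$
This identity is the source of the exponent.

A *profile* is a function
$$u(t,\xi)=\int\Gamma(t-t',\xi-\xi')\,\varpi(dt',d\xi'),\qquad t\ge1,$$
where $\varpi$ is a nonzero finite positive measure with compact support in $[-\frac12,1)\times\mathbb R$. For real $n\ge1$, put $u_n(t,\xi)=n^{-1/2}u(t/n,\xi/\sqrt n)$. For $t\ge n$, with constants depending on $u$ but not on $n$,
$$ct^{-1/2}e^{-C\zeta^2}\le u_n\le Ct^{-1/2}e^{-c\zeta^2},\qquad|\partial_t^i\partial_\xi^ju_n|\le C\Big(\frac{1+|\zeta|}{\sqrt t}\Big)^{2i+j}u_n.\tag{12}$$

From now on take $\varepsilon=t^{-9/20}$ and $a=a_0e^{-c_0(t-n)/2}$, with $a_0\in[0,1]$. For $A\ge1$, set
$$\Delta=\frac{t^{-1/2-\delta}}{1+\zeta^2},\qquad\overline w_n=(u_n+A\Delta)^pe^{\Theta},\qquad\underline w_n=u_n^p\,e^{-t^{-\delta}\zeta^4-\Theta}.$$

**Lemma 6.** *Fix $u$ and $A$. There is $C$, independent of $n$ and $a_0$, such that the following hold for all large $n$, with $K_n=e^{C(a_0+n^{-\delta})}$.*

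1. *If $b>0$ and $w\le b\,\overline w_n$ at $t=n$, then $w\le bK_n\overline w_n$ for $t\ge n$. The same holds for $w(t-n,\cdot,\cdot)$.*
2. *If $0<b\le1$ and $w\ge b\,\underline w_n$ on $D_n\cap\{t=n\}$, then $w\ge bK_n^{-1}\underline w_n$ on $D_n$.*

*Proof.* *Part 1.* Take $\psi=p\log(u_n+A\Delta)$. By (12),
$$|\partial_t^i\partial_\xi^j(u_n+A\Delta)|\le Ct^{\delta-i-j/2}\Delta .$$
Hence $|\partial_t^i\partial_\xi^j\psi|\le Ct^{-(1/2-\delta)(2i+j)}$. So (7) holds for all $\xi$ when $n$ is large.

A direct calculation gives
$$\Delta_t-\tfrac12\varsigma^2\Delta_{\xi\xi}=\frac\Delta t\Big(\frac12-\delta+O\big((1+\zeta^2)^{-1}\big)\Big).$$
This is nonnegative for $|\zeta|\ge K$. For $|\zeta|\le K$ we have $\Delta\le Ct^{-\delta}u_n$. So (11) gives $\mathcal D\psi\ge-Ct^{-1-\delta}$.

Put
$$G(t)=C'\Big(n^{-\delta}+\int_n^t\big(s^{-1-\delta}+a(s)\big)ds\Big).$$
Note that $\varepsilon^{5/2}=t^{-9/8}\le t^{-1-\delta}$. For large $C'$, Lemma 3 shows that $\Psi=\Psi^++G+\log b$ satisfies $\mathcal R\Psi\ge0$ and $b\overline w_n\le e^\Psi\le bK_n\overline w_n$. Apply Lemma 2(1).

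*Part 2.* Take $\psi=p\log u_n-\phi$, with $\phi=t^{-\delta}\zeta^4$. For $|\zeta|\le t^\delta$, (12) gives $|\partial_t^i\partial_\xi^j\psi|\le Ct^{-(1/2-2\delta)(2i+j)}$. So (7) holds there for large $n$. By (11),
$$\mathcal D\psi=-\phi_t+\tfrac12\varsigma^2\phi_{\xi\xi}+\varsigma^2\frac{\partial_\xi u_n}{u_n}\phi_\xi-\tfrac12\kappa\phi_\xi^2 .$$
The quantity $\varsigma^2\partial_\xi u_n/u_n$ is a weighted average of $-(\xi-\sqrt n\xi')/(t-nt')$, and $ct\le t-nt'\le\frac32t$. Consequently
$$\mathcal D\psi\le t^{-1-\delta}\Big(\big(2+\delta-\tfrac83\big)\zeta^4+C|\zeta|^3+C\zeta^2\Big)\le Ct^{-1-\delta}.$$
By Lemma 3, $\Psi=\Psi^--G+\log b$ satisfies $\mathcal R\Psi\le0$ and $bK_n^{-1}\underline w_n\le e^\Psi\le b\underline w_n$ on $D_n$.

On the lateral boundary of $D_n$, either $\phi=t^{3\delta}$, or $|x|=t^{2\delta}$ and so $\Theta\ge ct^{4\delta}$. In both cases $\underline w_n\le Ce^{-ct^{3\delta}}\le w$, by Lemma 5. Apply Lemma 2(2). ∎

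We apply Lemma 6 twice with $u=\Gamma$ and one fixed large $n$.

By Lemma 1, $w(0,x,\xi)\le Ce^{U(x)-|\lambda\xi|}$. So part 1 applies to $w(t-n,\cdot,\cdot)$, with $a_0=A=1$ and $b$ large. To undo the time shift, note that $\Theta_0$ decreases in $t$, and that $(\Gamma+\Delta)(t+n,\xi)\le C(\Gamma+\Delta)(t,\xi)$ for $t\ge n$.

By Lemma 5, part 2 applies with $a_0=0$ and $b$ small.

We obtain $A_0\ge1$ and $n_0$ such that
$$w\le A_0^p(\Gamma+\Delta)^p\exp\big(\Theta_0+e^{-c_0t/2}U\big)\quad\text{for }t\ge n_0,\tag{13}$$
$$w\ge A_0^{-p}\,\Gamma^p\exp\big(-t^{-\delta}\zeta^4-\Theta_0\big)\quad\text{on }D_{n_0}.\tag{14}$$
These prove Theorem A up to constant factors.

**Remark (a strategy of the optimal order).** For $\lambda<0$, the feedback of the upper barrier attains (13). For $\lambda>0$, the feedback of the lower barrier, followed by $\hat v$ after reaching $\partial D_{n_0}$, attains (14). When $X_s$ and $(R_s-qs)/\sqrt{T-s}$ are bounded, both have the form
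$$v_s=\hat v(X_s)-\frac{R_s-qs}{(1-\lambda)F''(\lambda)(T-s)}\,\Pi\tilde N(X_s)+o\big((T-s)^{-1/2}\big).$$
The investor sheds hedgeable risk when ahead of schedule and adds it when behind.

## 7. Existence of the constant

We first show that $w$ does not oscillate below the diffusive scale.

**Lemma 7.** *If $t_n\to\infty$, $|x_n|,|x_n'|\le\log t_n$ and $\xi_n-\xi_n'=o(\sqrt{t_n})$, then*
$$t_n^{p/2}\big(w(t_n,x_n,\xi_n)-w(t_n,x_n',\xi_n')\big)\to0 .$$

*Proof.* Let $\Omega$ be the supremum, over all such sequences, of the upper limit of this expression. It is finite by (13), and attained by a diagonal argument. Suppose $\Omega>0$.

Take sequences along which the two normalised values converge to $w_\infty$ and $w_\infty'=w_\infty-\Omega$. Since $w_\infty>0$, (13) forces $\xi_n=O(\sqrt{t_n})$. Choose $s_n,d_n$ with
$$\sqrt{t_n}+|\xi_n-\xi_n'|^2\ll s_n\ll d_n^2\ll t_n .$$
Put
$$\phi_n=t_n^{p/2}w(t_n-s_n,\cdot,\cdot),\qquad\mathcal W_n=\{|x|\le\log(t_n-s_n),\ |\xi-\xi_n|\le d_n\}.$$
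By (14) and the definition of $\Omega$, along a subsequence there is $b>0$ with
$$b-o(1)\le\phi_n\le b+\Omega+o(1)\quad\text{on }\mathcal W_n.\tag{15}$$
We may also assume that the integral of $\phi_n1_{\mathcal W_n}$ against $\nu\otimes\mathcal N(\xi_n,\varsigma^2s_n)$ converges. Its limit $\bar\phi$ lies in $[b,b+\Omega]$.

Let $(x,\xi)$ be either of the two starting points, and set
$$\Phi_n(z)=z^\lambda\phi_n(X_{s_n},\xi+S_{s_n}+\log z).$$
By (6), the normalised value at that point is $\operatorname{opt}_h\hat{\mathbb E}\Phi_n(\mathcal E_{s_n})$. We record three facts.

(a) $\Phi_n$ is nondecreasing if $\lambda>0$ and nonincreasing if $\lambda<0$. This is monotonicity of $V$ in the target.

(b) For $l$ large, $\sup_\xi\phi_n(X_{s_n},\xi)$ is bounded in $L^{2/(1-\lambda^+)}$, where $\lambda^+=\max(\lambda,0)$. Indeed, (13) bounds it by $Ce^{2U(X_{s_n})/l^2}$, and (4) applies. If $\lambda>0$, Hölder's inequality and $\hat{\mathbb E}\mathcal E_{s_n}\le1$ then make $\Phi_n(\mathcal E_{s_n})$ uniformly integrable over $n$ and $h$.

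(c) $\hat{\mathbb E}\Phi_n(z_n)\to\bar\phi$ for every deterministic sequence $z_n\to1$. This follows from (b) and Lemma 4(1).

*Case $\lambda>0$.* The choice $h=0$ gives $w_\infty'\ge\bar\phi$, so $w_\infty\ge b+\Omega$. Let $\mathcal E^n$ be the value at time $s_n$ for an $o(1)$-optimal control from $(x_n,\xi_n)$.

By (b), the event $\{\mathcal E^n\notin[1/L,L]\}$ contributes uniformly little to $\hat{\mathbb E}\Phi_n(\mathcal E^n)$ as $L\to\infty$. On its complement, the argument of $\phi_n$ lies in $\mathcal W_n$, except on an event of vanishing probability. So (15) gives
$$w_\infty\le(b+\Omega)\liminf\hat{\mathbb E}(\mathcal E^n)^\lambda .$$
It follows that the nonnegative function $1+\lambda(z-1)-z^\lambda$, evaluated at $\mathcal E^n$, has expectation tending to 0. Hence $\mathcal E^n\to1$ in probability.

Choose $z_n\downarrow1$ with $\hat{\mathbb P}(\mathcal E^n>z_n)\to0$. Then (a), (b) and (c) give $w_\infty\le\bar\phi\le w_\infty'$, a contradiction.

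*Case $\lambda<0$.* The choice $h=0$ gives $w_\infty\le\bar\phi$, so $w_\infty'\le b$. Let $\mathcal E^n$ be $o(1)$-optimal from $(x_n',\xi_n')$. Fix $L$ with $L^{|\lambda|}>1+|\lambda|$. By (a), (15) and tightness of $\mathcal E^n$,
$$w_\infty'\ge\limsup\hat{\mathbb E}\Phi_n(\mathcal E^n\vee L^{-1})\ge b\limsup\hat{\mathbb E}(\mathcal E^n\vee L^{-1})^\lambda .$$
The function $(z\vee L^{-1})^\lambda-1-\lambda(z-1)$ is nonnegative, and bounded away from 0 outside each neighbourhood of 1. Its expectation at $\mathcal E^n$ tends to 0, so again $\mathcal E^n\to1$ in probability. Now (a), (b) and (c) give $w_\infty'\ge\bar\phi\ge w_\infty$, a contradiction. ∎

**Proof of Theorem A.** By Lemma 7, (13), (14) and the Arzelà–Ascoli argument, there is a sequence of times $n\to\infty$ along which
$$n^{p/2}w(n,x,z\sqrt n)\to g(z)^p\quad\text{locally uniformly in }(x,z).\tag{16}$$
Here $g$ is continuous and $A_0^{-1}\Gamma(1,\cdot)\le g\le A_0\Gamma(1,\cdot)$.

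*Step 1: profiles around $g$.* There are profiles $u^\pm$ such that:

- $u^-(1,\cdot)<g<u^+(1,\cdot)$;
- the masses $\int u^\pm(1,z)dz$ are as close to $\int g$ as we like;
- as $|z|\to\infty$, $u^-(1,z)/\Gamma(1,z)\to0$ and $u^+(1,z)/\Gamma(1,z)\to\infty$.

To construct them, fix a small $\eta>0$. Multiply $g$ by a wide continuous cutoff to get $g_0$ of compact support with $0\le g-g_0\le\frac\eta2\Gamma(\frac32,\cdot)$. Put $g_1=\Gamma(\tau,\cdot)*g_0$. As $\tau\downarrow0$, $(g_1-g_0)/\Gamma(1,\cdot)\to0$ uniformly. For small $\tau$, take
$$u^-(1,\cdot)=(1-\eta)g_1,\qquad u^+(1,\cdot)=g_1+\eta\Gamma(\tfrac32,\cdot).$$

*Step 2: restarting the barriers.* Fix $a_0\in(0,1]$. Build $\overline w_n$ from $u^+$ with $A=A_0$, and $\underline w_n$ from $u^-$. For large $n$ in our sequence, both hypotheses of Lemma 6 hold with $b=1$. We check this on three regions at $t=n$.

- For $|\zeta|\ge L$ with $L$ large, use (13), (14) and the tails of $u^\pm$.
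- For $|\zeta|\le L$ and $U\ge L'$ with $L'$ large, use (13) and (14) again. The factor $e^{a_0U/2}$ absorbs the constants, and $e^{-c_0n/2}\le a_0/2$.
- For $|\zeta|\le L$ and $U\le L'$, use (16).

Hence $K_n^{-1}\underline w_n\le w\le K_n\overline w_n$ on $D_n$.

*Step 3: the limit.* Keep $n$ fixed and let $t\to\infty$ with $(x,\zeta)$ bounded. Then $\sqrt t\Delta$, $\Theta$ and $t^{-\delta}\zeta^4$ tend to 0, and
$$\sqrt t\,u_n^\pm(t,\zeta\sqrt t)\to\Gamma(1,\zeta)\int u^\pm(1,z)\,dz .$$
Now let $n\to\infty$ along the sequence, then $a_0\to0$, then $\eta\to0$. We conclude that
$$t^{p/2}w(t,x,\zeta\sqrt t)\to\Big(\Gamma(1,\zeta)\int g\Big)^p=C_*e^{-\zeta^2/(2\kappa)}$$
locally uniformly, as $t\to\infty$ through all real values. Setting $\xi=-y$ in the definition of $w$ gives the theorem. ∎

## 8. Portfolios that do not depend on the horizon

**Proof of Theorem B.** For $z>0$, put
$$\varphi_z(y)=|\lambda|e^{-\lambda y}1_{\{\lambda(y+\log z)>0\}},$$
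with $\ge$ in place of $>$ if $\lambda<0$. Then $\int\varphi_z=z^\lambda$. As a function of $z$, $\varphi_z$ is nondecreasing if $\lambda>0$ and nonincreasing if $\lambda<0$. The change of measure gives
$$r_t(v)=\varsigma\sqrt{2\pi t}\;\hat{\mathbb E}_x\big[e^{-f(X_t)}\varphi_{\mathcal E_t}(S_t)\big].$$
So $r_t(\hat v)\to I$, by Lemma 4(3).

Let $g=e^{-f}$ if $\lambda>0$, and $g=e^{-f}\wedge L$ if $\lambda<0$. By Lemma 1, $g\le C_ae^{aU}$ for every $a>0$. So (4) gives $\nu(g)<\infty$ and $\sup_t\hat{\mathbb E}_xg(X_t)^j<\infty$ for all $j$. Define
$$\Lambda_T(z)=\frac1T\int_T^{2T}\varsigma\sqrt{2\pi t}\,g(X_t)\varphi_z(S_t)\,dt .$$

We first bound its moments. Use the representation in the proof of Lemma 4. Under (N′) and given $B$, the increments of $S$ are independent Gaussians with variance at least $c$ times their duration. For deterministic $z$ and $0=t_0<t_1<\dots<t_j$, therefore,
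$$\hat{\mathbb E}\Big[\prod_{i=1}^j\varphi_z(S_{t_i})\,\Big|\,B\Big]\le\prod_{i=1}^j\frac{Cz^\lambda}{\sqrt{t_i-t_{i-1}}}.$$
Integrating over the times, and using Hölder's inequality for $\prod_ig(X_{t_i})$, we obtain
$$\|\Lambda_T(z)\|_{L^j}\le C_jz^\lambda\qquad(T\ge1).\tag{17}$$

We work on canonical space, so $\hat{\mathbb P}$ extends to the infinite horizon. There $\mathcal E_t\to\mathcal E_\infty$ a.s., with $\hat{\mathbb E}\mathcal E_\infty\le1$. Fix $\eta,s>0$ and put
$$z=\mathcal E_s+\eta,\qquad\mathcal B_s=\Big\{\sup_{t\ge s}\mathcal E_t>z\Big\}.$$
Then $\hat{\mathbb P}(\mathcal B_s)\to0$ as $s\to\infty$. The Markov property at time $s$ and Lemma 4(3) give
$$\lim_{T\to\infty}\hat{\mathbb E}\Lambda_T(z)=\nu(g)\,\hat{\mathbb E}(\mathcal E_s+\eta)^\lambda.\tag{18}$$
Dominated convergence applies here because, for $T\ge2s$, the conditional expectation is at most $Cz^\lambda e^{aU(X_s)}$, with $a$ as small as we like.

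*Case $\lambda<0$.* By monotonicity and (17),
$$\bar r_T(v)\ge\hat{\mathbb E}\Lambda_T(z)-\hat{\mathbb E}[1_{\mathcal B_s}\Lambda_T(\eta)]\ge\hat{\mathbb E}\Lambda_T(z)-C\eta^\lambda\hat{\mathbb P}(\mathcal B_s)^{1/2}.$$
Let $T\to\infty$, $s\to\infty$, $\eta\to0$ and $L\to\infty$, in that order. By (18),
$$\liminf_T\bar r_T(v)\ge I\,\hat{\mathbb E}\mathcal E_\infty^\lambda .$$

*Case $\lambda>0$.* Put $\mathcal E^*=\sup_t\mathcal E_t$, so that $\hat{\mathbb P}(\mathcal E^*\ge2^i)\le2^{-i}$. Choose $j$ with $1-1/j>\lambda$. By monotonicity and (17),
$$\bar r_T(v)-\hat{\mathbb E}\Lambda_T(z)\le\sum_{i\ge0}\hat{\mathbb E}\big[1_{\mathcal B_s\cap\{\mathcal E^*\ge2^i\}}\Lambda_T(2^{i+1})\big]\le C\sum_{i\ge0}2^{i\lambda}\big(\hat{\mathbb P}(\mathcal B_s)\wedge2^{-i}\big)^{1-1/j}.$$
The last sum tends to 0 as $s\to\infty$. Also $(\mathcal E_s+\eta)^\lambda$ is uniformly integrable. So (18) gives
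$$\limsup_T\bar r_T(v)\le I\,\hat{\mathbb E}\mathcal E_\infty^\lambda .$$

By Jensen's inequality, $\hat{\mathbb E}\mathcal E_\infty^\lambda\le1$ for $\lambda>0$, and $\hat{\mathbb E}\mathcal E_\infty^\lambda\ge1$ for $\lambda<0$. Equality forces $\mathcal E_\infty=1$. The supermartingale property then gives $\mathcal E\equiv1$, that is, $v=\hat v$. ∎

**Proof of Corollary D.** We split the capital among many accounts, as in Cover [Co]. Enumerate as $q_j$ the rationals other than $F'(0)$ in the open interval $F'((-\infty,\bar\lambda))$. For $i,j\ge1$, give account $(i,j)$ a share of the capital proportional to $(ij)^{-4}$. Until time $i$, it follows a portfolio within a factor 2 of the optimum for horizon $i$ and target $q_ji$. Afterwards it holds the safe asset.

The total is the wealth of a portfolio. To see this, fix one $\lambda$ and a finite time interval. Each account's process $\mathcal E^{ij}$ is a positive $\hat{\mathbb P}$-local martingale, so
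$$\hat{\mathbb P}\big(\sup\mathcal E^{ij}+\langle\mathcal E^{ij}\rangle^{1/2}>(ij)^2\big)\le C(ij)^{-2}.$$
By Borel–Cantelli, almost surely the weighted sum converges uniformly and its integrands converge in $L^2(dt)$.

Given $q$, take $q_j>q$ close to $q$, and $i=\lfloor T\rfloor$. For large $T$, the total wealth has $R_T>qT$ provided two things happen:

- account $(i,j)$ beats its target;
- the safe asset loses at most $(q_j-q)T/2$, in logarithm, against the benchmark on $[i,T]$.

By (4) with $\lambda=0$, each exponential moment of that loss is bounded uniformly in $T$. So the second event fails with superexponentially small probability. Theorem A and continuity of $J$, with $q_j\downarrow q$, show that the portfolio attains the rate $J(q)$. By Theorem A, no portfolio does better. ∎
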